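\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\proof}{\noindent {\bf Proof:}\ \ }
\newcommand{\qed}{\hfill$\Box$}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\argmin}{\mathop{\rm argmin}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\br}{\bar{r}}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\proj}{\mathrm{Proj}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\Reg}{\mathrm{Regret}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\begin{document}
\title{A Short Proof of Fast Convergence\\ for Blackwell's Approachability Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Blackwell's approachability algorithm drives the average payoff of a repeated vector-valued game to a convex target set at rate $O(T^{-1/2})$. Shimkin (2015) recast this algorithm in terms of Online Convex Optimization, and used a regret analysis of Follow the Leader to obtain the faster rate $O(\log T/T)$ for target sets with a smooth boundary. We prove the fast rate in a few lines, with no regret analysis. Each step of the average payoff either touches the target set, and so ends close to it, or avoids the set, and then Taylor's inequality applies to the distance function. The resulting bound implies the original one and also covers unbounded targets. The same inequality yields the accompanying regret bounds, one of which turns out to need a correction.
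\end{abstract}

\section{Introduction}\label{sec:intro}

In the approachability problem of Blackwell \cite{black}, an agent plays a repeated game with vector rewards against Nature, and seeks to bring the average reward close to a target set $S$. Blackwell's algorithm steers the average towards its projection on $S$. If $S$ is convex and approachable, the distance after $T$ stages is $O(T^{-1/2})$. The subject is surveyed in \cite{Perchet2014}, and conditions for faster rates are studied in \cite{PerchetMannor13}.

Building on the reduction of Abernethy, Bartlett and Hazan \cite{ABH}, Shimkin \cite{Shimkin} showed how any Online Convex Optimization (OCO) algorithm can supply the steering directions. His paper contains three main guarantees. Proposition 5 converts a regret bound into a convergence rate, and is an immediate consequence of a formula for the distance. Proposition 9 recovers the classical rate through Regularized Follow the Leader (RFTL). Proposition 7 gives the new rate: if $S$ has a smooth boundary, Blackwell's algorithm converges as $O(\log T/T)$. This last result is our main subject.

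The proof of the fast rate in \cite{Shimkin}, which is the only one we know of, has several stages. It writes the distance as a dual maximum, identifies the algorithm with Follow the Leader (FTL), applies the be-the-leader inequality, and bounds the variation of the leaders and of the losses. A separate argument then treats the visits of the average to $S$.

We replace all of these stages by one case distinction. If the segment between two successive averages meets $S$, the new average is within one step of $S$. If it does not, the distance function is smooth along that segment, and Taylor's inequality gives a telescoping recursion.

The Taylor step itself is familiar from the method of Frank and Wolfe \cite{FW} and from potential-based strategies \cite{Hart01,CBL}. The closest earlier work is by AmaniHamedani and Walton \cite[Theorem 3.4]{AW}, who use the same recursion to obtain an $O(\log T/T)$ rate for an objective that is smooth on the whole reward set, with an agent who follows its gradient at every stage. Their result does not apply here, since the distance has a kink along the boundary of $S$, and Blackwell's algorithm acts arbitrarily inside $S$. The case distinction is what we add, and it removes both obstacles.

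We also prove the other assertions of the three propositions, with one necessary change. Proposition 7 of \cite{Shimkin} derives its rate from a logarithmic regret bound. We show by an example that this intermediate bound fails for FTL when the average keeps re-entering $S$. It holds, with the stated constant, once the steering vectors at the first stage and inside $S$ are suitably chosen.

Section \ref{sec:2} sets up the model. Section \ref{sec:3} contains the complete proof of the fast rate. Section \ref{sec:4} deals with the regret statements, and is not needed for that proof. All numbered references to \cite{Shimkin}, and our comments on its proofs, concern the arXiv version.

{\em Notation:} We write $\inner{\cdot}{\cdot}$ and $\|\cdot\|$ for the Euclidean inner product and norm on $\reals^d$, and $B_2$ for the closed unit ball. For a closed convex set $S$, the nearest-point map is $\proj_S$, the distance function is $\delta(r)=\dist(r,S)$, and the support function is $h_S(w)=\sup_{s\in S}\inner{w}{s}$. For $r\notin S$, let $u_S(r)=(r-\proj_S(r))/\delta(r)$.

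\section{Model and Background}\label{sec:2}

This section describes Blackwell's algorithm and fixes the OCO terminology.

\subsection{Approachability}

The agent and Nature have finite action sets $I$ and $J$, and the reward function is $r:I\times J\to\reals^d$. At stage $t$ the agent picks a mixed action $x_t$ and Nature picks $j_t\in J$. As in \cite{Shimkin}, we work with the smoothed rewards and their averages,
$$
r_t=r(x_t,j_t)=\sum_{i\in I}x_t(i)\,r(i,j_t)\,,\qquad \br_T=\frac1T\sum_{t=1}^T r_t\,.
$$
Let $\cR$ be the convex hull of the vectors $r(i,j)$, and set
$$
D=\diam(\cR)\,,\qquad L=\sup_{r\in\cR,\,s\in S}\|r-s\|\,.
$$
Passing to the convex hull changes neither quantity, so these are the constants $\diam(\cR)$ and $\|\cR-S\|$ of \cite{Shimkin}.

Throughout, $S$ is closed, convex and approachable. By \cite{black}, approachability of such a set is equivalent to the following condition: for each $w\in\reals^d$ there is a mixed action $x$ with
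\begin{equation}\label{sep}
\inner{w}{r(x,j)}\le h_S(w)\qquad\text{for all } j\in J\,.
\end{equation}
In particular $\cR\cap S\neq\emptyset$, since a hyperplane strictly separating the two sets would violate \eqref{sep}.

{\em Blackwell's algorithm} chooses $x_t$ to satisfy \eqref{sep} for $w=u_S(\br_{t-1})$ whenever $t\ge2$ and $\br_{t-1}\notin S$. At all other stages $x_t$ is arbitrary.

\subsection{Online Convex Optimization}

An OCO algorithm on $B_2$ selects $w_t\in B_2$ and then learns a convex loss $f_t$. The losses used in \cite{Shimkin}, and the regret on a given reward sequence, are
$$
f_t(w)=h_S(w)-\inner{w}{r_t}\,,\qquad
\Reg_T=\sum_{t=1}^T f_t(w_t)-\min_{w\in B_2}\sum_{t=1}^T f_t(w)\,.
$$
FTL takes $w_{t+1}$ to be a minimizer of $\sum_{k\le t}f_k$, and RFTL adds a regularizing term to this sum. See \cite{SSS} for background.

\section{Fast Approachability of Smooth Sets}\label{sec:3}

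We first recall the elementary facts that will be used, and then state and prove the main theorem.

\subsection{The Distance Function}

Let $r\notin S$, $c=\proj_S(r)$ and $u=u_S(r)$. The vector $u$ is an outer normal to $S$ at $c$, so $h_S(u)=\inner{u}{c}$ and
\begin{equation}\label{dist}
\delta(r)=\inner{u}{r}-h_S(u)\,.
\end{equation}
Moreover $\nabla\delta(r)=u$. Indeed, $\inner{u}{y-c}\le\delta(y)\le\|y-c\|$ for all $y$, and at $y=r$ the two outer functions have the same value and the same gradient $u$.

\begin{assumption}\label{as:smooth}
The set $S$ has a unique unit outer normal $n(s)$ at each $s\in\partial S$, and
$$
\|n(s)-n(s')\|\le\kappa_0\|s-s'\|\qquad\text{for all } s,s'\in\partial S\,.
$$
\end{assumption}
This is Assumption 1 of \cite{Shimkin} without the requirement of compactness. Since projection is nonexpansive, it implies that {\em outside $S$, the gradient $\nabla\delta=u_S=n\circ\proj_S$ is $\kappa_0$-Lipschitz.}

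Finally, if a function $\phi$ has a $\beta$-Lipschitz gradient along a segment $[a,b]$, then integrating along the segment gives Taylor's inequality,
\begin{equation}\label{taylor}
\phi(b)\le\phi(a)+\inner{\nabla\phi(a)}{b-a}+\frac{\beta}{2}\|b-a\|^2\,.
\end{equation}

\subsection{The Convergence Rate}

\begin{theorem}\label{thm:main}
Under Assumption \ref{as:smooth}, Blackwell's algorithm guarantees
\begin{equation}\label{main}
T\,\dist(\br_T,S)\le D+\frac{\kappa_0D^2}{2}\ln T
\end{equation}
for every $T\ge1$ and every sequence of actions of Nature. If $S$ is compact, the right-hand side is at most $C_0(1+\ln T)$, where $C_0=\kappa_0DL$.
\end{theorem}

\proof
Pick $\br_0\in\cR\cap S$ and write $\delta_t=\delta(\br_t)$. Since $\br_t-\br_{t-1}=(r_t-\br_{t-1})/t$, the segment $[\br_{t-1},\br_t]$ has length at most $D/t$.

{\em If the segment meets $S$}, as it does for $t=1$, then $t\delta_t\le D$.

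{\em If it misses $S$}, then \eqref{taylor} applies to $\delta$ with $\beta=\kappa_0$. For $u=u_S(\br_{t-1})$, the algorithm ensures $\inner{u}{r_t}\le h_S(u)$, which by \eqref{dist} means $\inner{u}{r_t-\br_{t-1}}\le-\delta_{t-1}$. Hence
$$
t\delta_t\;\le\; t\delta_{t-1}+\inner{u}{r_t-\br_{t-1}}+\frac{\kappa_0D^2}{2t}
\;\le\;(t-1)\delta_{t-1}+\frac{\kappa_0D^2}{2t}\,.
$$
Summing from the last stage $t\le T$ at which the segment met $S$, and using $\sum_{t=2}^T 1/t\le\ln T$, gives \eqref{main}.

It remains to compare constants. A compact $S$ has two boundary points with opposite normals, namely a maximizer and a minimizer of a nonzero linear function. Thus $2\le\kappa_0\diam(S)\le2\kappa_0L$, and so $D\le C_0$. Also $D\le2L$ by the triangle inequality, and so $\kappa_0D^2/2\le C_0$.
\qed

\medskip
The bound $\dist(\br_T,S)\le C_0(1+\ln T)/T$ is exactly the rate stated in \cite[Proposition 7]{Shimkin}. The bound \eqref{main} does not involve $L$, so it depends on the target only through its curvature.

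\section{Regret Bounds for Blackwell's Algorithm}\label{sec:4}

We now turn to the regret statements of \cite{Shimkin}. After the general reduction, we treat the logarithmic bound for smooth sets and then the square-root bound for RFTL.

\subsection{The General Reduction}

For all $r$ and $w$,
\begin{equation}\label{dual}
\inner{w}{r}-h_S(w)\le\inner{w}{r-\proj_S(r)}\le\|w\|\,\delta(r)\,.
\end{equation}
Equality holds throughout if $w=0$ and, by \eqref{dist}, if $r\notin S$ and $w$ is a positive multiple of $u_S(r)$. The minimum of $\sum_{t\le T}f_t$ over $B_2$ is therefore $-T\delta(\br_T)$, and
\begin{equation}\label{identity}
\Reg_T=T\delta(\br_T)+\sum_{t=1}^Tf_t(w_t)\,.
\end{equation}

\begin{proposition}[{\cite[Proposition 5]{Shimkin}}]\label{prop:conv}
Suppose that $\Reg_T\le a(T)$ and that each $x_t$ satisfies \eqref{sep} for $w=w_t$. Then $\dist(\br_T,S)\le a(T)/T$.
\end{proposition}

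\proof
By \eqref{sep}, every term $f_t(w_t)$ in \eqref{identity} is nonnegative.
\qed

\medskip
This is in substance the original argument, and we claim no simplification of it. The identity \eqref{identity} is also recorded in \cite[Proposition 3.1]{Zhao}.

From here on $S$ is compact. To bound the regret we apply \eqref{taylor} to smoothed versions of $\delta$, using a standard fact \cite[Proposition 12.60]{RW}. If $g$ is continuous on $B_2$ and $g(w)-\frac{\mu}{2}\|w\|^2$ is convex there for some $\mu>0$, then
\begin{equation}\label{conj}
g^*(y)=\max_{w\in B_2}\{\inner{w}{y}-g(w)\}
\end{equation}
is differentiable, $\nabla g^*(y)$ is the unique maximizer, and $\nabla g^*$ is $(1/\mu)$-Lipschitz.

\subsection{Logarithmic Regret for Smooth Sets}

Proposition 7 of \cite{Shimkin} also asserts that the choice $w_t=u_S(\br_{t-1})$ gives $\Reg_T\le C_0(1+\ln T)$ whenever $\br_T\notin S$. The vector $u_S$ is undefined on $S$, and the proof there uses the FTL value $w_t=0$ when $\br_{t-1}\in S$. With that value the assertion is false.

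To see this, let $S=[-1,1]\subset\reals$, so that $\kappa_0=1$. Give the agent two actions, with rewards $-1$ and $3$ whatever Nature does. The reward sequence $2,-1,3,-1,3,\dots$ has $\br_t=1+1/t$ for odd $t$ and $\br_t=1-1/t$ for even $t$, and is a valid run of Blackwell's algorithm. Starting from $w_1=0$, FTL plays $w_t=1$ at even stages, with loss $2$, and $w_t=0$ at odd stages, with loss $0$. For every odd $T$ we have $\br_T\notin S$, and \eqref{identity} gives $\Reg_T=T$.

The gap lies in the last step of the original proof. A visit to $S$ between stages $k$ and $m$ contributes $f_k(w_k)-f_m(w_{m+1})$, and this is estimated through $\|w_k-w_{m+1}\|$ although $f_k$ and $f_m$ are different functions. In the example $w_k=w_{m+1}$, yet each visit contributes $4$.

The remedy is to extend $u_S$ into $S$ in a Lipschitz manner. For this we need a form of Blaschke's rolling ball theorem; see \cite{LP} for the equivalence between Lipschitz normals and supporting spheres.

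\begin{lemma}\label{lem:ball}
Under Assumption \ref{as:smooth}, the function $h_S(w)-\|w\|/\kappa_0$ is convex.
\end{lemma}

\proof A short direct argument is given in the Appendix.

\medskip
Define
$$
g(w)=h_S(w)+\frac{(1-\|w\|)^2}{2\kappa_0}\,,\qquad \psi=g^*\,.
$$
By the lemma, $g(w)-\|w\|^2/(2\kappa_0)$ is convex, so $\nabla\psi$ is $\kappa_0$-Lipschitz on all of $\reals^d$. Since $g\ge h_S$, with equality on the unit sphere, \eqref{dual} shows that $\psi\le\delta$ everywhere, and that $\psi=\delta$ and $\nabla\psi=u_S$ outside $S$. Thus $\nabla\psi$ is the required extension.

\begin{proposition}\label{prop:log}
Let $S$ be compact and satisfy Assumption \ref{as:smooth}. Set $w_1=0$ and $w_t=\nabla\psi(\br_{t-1})$ for $t\ge2$, so that $w_t=u_S(\br_{t-1})$ whenever $\br_{t-1}\notin S$. Then for every sequence $(r_t)$ in $\cR$ and every $T$ with $\br_T\notin S$,
$$
\Reg_T\le D+\frac{\kappa_0D^2}{2}\ln T\le C_0(1+\ln T)\,.
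$$
\end{proposition}

\proof
For $t\ge2$, the vector $w_t$ attains the maximum defining $\psi(\br_{t-1})$, so $\psi(\br_{t-1})\le\inner{w_t}{\br_{t-1}}-h_S(w_t)$. Together with \eqref{taylor}, this gives
\begin{align*}
t\psi(\br_t)&\le t\psi(\br_{t-1})+\inner{w_t}{r_t-\br_{t-1}}+\frac{\kappa_0D^2}{2t}\\
&\le(t-1)\psi(\br_{t-1})-f_t(w_t)+\frac{\kappa_0D^2}{2t}\,.
\end{align*}
Sum over $2\le t\le T$. We have $\psi(\br_1)\le\delta(r_1)\le D$, $f_1(w_1)=0$ and $\psi(\br_T)=\delta(\br_T)$, so the first inequality follows from \eqref{identity}. The second was shown in Theorem \ref{thm:main}.
\qed

\medskip
The displayed estimate is a case of the smooth averaging inequality of \cite[Lemma 4.4]{AW}. Related logarithmic bounds for FTL appear in \cite{HAK} for strongly convex losses, and in \cite{HLGS} for curved decision sets.

\begin{remark}
An arbitrary $w_1$, as allowed in \cite{Shimkin}, adds $f_1(w_1)\le L$ to the bound. This term cannot be absorbed into $C_0$. For $S=[-1,1]$, $\cR=[1,\frac32]$, $r_1=\frac32$ and $w_1=-1$, we get $\Reg_1=3$ while $C_0=\frac54$.
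\end{remark}

\subsection{Square-Root Regret for General Sets}

We now drop Assumption \ref{as:smooth}. Fix $\rho>0$, let $\rho_t=\rho\sqrt t$, and consider the RFTL rule
\begin{equation}\label{rftl}
w_1=0\,,\qquad
w_{t+1}=\argmin_{w\in B_2}\Big\{\sum_{k=1}^tf_k(w)+\frac{\rho_t}{2}\|w\|^2\Big\}\,.
\end{equation}
By \eqref{dual} and its equality cases, $w_{t+1}=\min\{1,t\delta(\br_t)/\rho_t\}\,u_S(\br_t)$ if $\br_t\notin S$, and $w_{t+1}=0$ otherwise. Condition \eqref{sep} is unaffected by positive scaling of $w$, so this rule produces Blackwell's algorithm, as observed in \cite{Shimkin}.

\begin{proposition}\label{prop:sqrt}
For compact $S$ and every sequence $(r_t)$ in $\cR$, the rule \eqref{rftl} satisfies
$$
\Reg_T\le\Big(\frac{L^2}{\rho}+\frac{\rho}{2}\Big)\sqrt T\,,\qquad T\ge1\,.
$$
\end{proposition}

\proof This is the usual dual analysis of RFTL \cite{SSS}; the details are in the Appendix.

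\medskip
Proposition 9 of \cite{Shimkin} has the bound $(2L^2/\rho+\rho)\sqrt T+2L^2/\rho+L\ln(4T-3)$, which is more than twice as large. It therefore follows, even for an arbitrary $w_1$, since $f_1(w_1)\le L\le L^2/\rho+\rho/4$. The corresponding convergence rate then comes from Proposition \ref{prop:conv}.

We conclude with the reason that the fast rate is easier to prove directly than through regret. The regret accounts for every stage, including those spent inside $S$, and so it requires good steering vectors there. The distance at time $T$ can be bounded using only the stages since the last contact with $S$, and on those stages the distance function is already smooth.

\appendix
\section*{Appendix}

{\bf Proof of Lemma \ref{lem:ball}:\ \ }
Put $\lambda=1/\kappa_0$. Fix $c\in\partial S$, let $z=c-\lambda n(c)$, and let $s$ be a point of $\partial S$ nearest to $z$. Then
$$
z=s-\gamma\, n(s)\,,
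$$
where $\gamma=\|z-s\|$ if $z$ is interior to $S$, and $\gamma=-\|z-s\|$ otherwise. In the first case this holds because the ball of radius $\gamma$ about $z$ lies in $S$, so the supporting hyperplane at $s$ is tangent to it. In the second case $s=\proj_S(z)$. In both cases $\gamma\le\|z-c\|=\lambda$.

Equating the two expressions for $z$ gives
$$
\lambda\,(n(s)-n(c))=(s-c)+(\lambda-\gamma)\,n(s)\,.
$$
Now $\inner{n(s)}{s-c}\ge0$ by convexity, so Assumption \ref{as:smooth} yields
$$
\|s-c\|^2\ge\lambda^2\|n(s)-n(c)\|^2\ge\|s-c\|^2+(\lambda-\gamma)^2\,.
$$
Hence $\gamma=\lambda$, and $S$ contains the ball of radius $\lambda$ about $z$. It follows that
$$
\inner{w}{c-\lambda n(c)}\le h_S(w)-\lambda\|w\|\qquad\text{for all } w\in\reals^d,\ c\in\partial S\,.
$$
For $w\neq0$, equality holds when $c$ maximizes $\inner{w}{\cdot}$ over $S$, because then $n(c)=w/\|w\|$. So $h_S(w)-\lambda\|w\|$ is a maximum of linear functions of $w$, and is convex.
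\qed

\bigskip\noindent
{\bf Proof of Proposition \ref{prop:sqrt}:\ \ }
Let $y_t=t\br_t$, and let $\Psi_t$ be the function \eqref{conj} for $g(w)=t\,h_S(w)+\frac{\rho_t}{2}\|w\|^2$. Then $\nabla\Psi_t$ is $(1/\rho_t)$-Lipschitz and $\nabla\Psi_t(y_t)=w_{t+1}$.

For $t\ge2$, choose $s\in S$ with $\inner{w_t}{s}=h_S(w_t)$, so that $\inner{w_t}{r_t-s}=-f_t(w_t)$. Since $h_S(w)\ge\inner{w}{s}$ for all $w$, and $\rho_t\ge\rho_{t-1}$, we have
$$
\Psi_t(y_t)\le\Psi_{t-1}(y_{t-1}+r_t-s)\le\Psi_{t-1}(y_{t-1})-f_t(w_t)+\frac{L^2}{2\rho_{t-1}}\,,
$$
where the last step is \eqref{taylor}. By \eqref{dual} and its equality cases,
$$
\Psi_1(y_1)\le\max_{b\ge0}\Big\{Lb-\frac{\rho}{2}b^2\Big\}=\frac{L^2}{2\rho}\,,\qquad
\Psi_T(y_T)\ge T\delta(\br_T)-\frac{\rho_T}{2}\,.
$$
Summing over $2\le t\le T$, and using \eqref{identity} with $f_1(w_1)=0$, we obtain
$$
\Reg_T\le\frac{\rho\sqrt T}{2}+\frac{L^2}{2\rho}\Big(1+\sum_{t=1}^{T-1}\frac1{\sqrt t}\Big)
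\le\Big(\frac{\rho}{2}+\frac{L^2}{\rho}\Big)\sqrt T\,.
$$
\qed

\end{document}
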